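\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\DeclareMathOperator{\FS}{\mathsf{FS}}
\DeclareMathOperator{\FSm}{\mathsf{FS_m}}

\begin{document}

\title{The complexity of connectivity of friends-and-strangers graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

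\begin{abstract}
We determine the complexity of deciding whether a friends-and-strangers graph $\FS(X,Y)$ is connected. The problem is $\PS$-complete, even if the $n$-vertex graphs $X$ and $Y$ both have minimum degree at least $n/2-n^{\eps}$. The constant $1/2$ cannot be increased unless $\coNP=\PS$. Indeed, when $\delta(X)+\delta(Y)\geq(1+\eps)n$ and $n$ is large, we describe all connected components of $\FS(X,Y)$ by a simple merging procedure, and we show that each has diameter $O(n)$. This also lowers the minimum degree known to force components of polynomial diameter from $3n/5$ to $(1/2+o(1))n$, which is asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
This paper concerns the following reconfiguration model, due to Defant and Kravitz \cite{DK}.

\begin{definition}
Let $X$ and $Y$ be simple graphs with $n$ vertices each. We refer to vertices of $X$ as \emph{positions} and to vertices of $Y$ as \emph{people}. Two people are \emph{friends} if they are adjacent in $Y$, and \emph{strangers} otherwise. An \emph{arrangement} is a bijection $\sigma:V(X)\to V(Y)$, and a \emph{swap} exchanges two friends who stand on adjacent positions. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has the arrangements as its vertices and the swaps as its edges.
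\end{definition}

\noindent
The basic problem of the subject is to tell when $\FS(X,Y)$ is connected. Explicit criteria are available when one of the graphs is very special. Wilson \cite{W} treated stars, and Defant and Kravitz \cite{DK} treated paths and cycles. Kornhauser, Miller and Spirakis \cite{KMS}, Brunck and Kwan \cite{BK} and Milojevi\'c \cite{M} extended these results to settings with several blanks or with repeated labels. For two random graphs, the work of Alon, Defant and Kravitz \cite{ADK} and of Milojevi\'c \cite{M} was recently completed by Krishnan \cite{Kr} and by Baldissera, Dias do Couto, Griffiths and Moreira \cite{BDGM}, who found the order of the threshold. For dense graphs, Bangachev \cite{B} proved that minimum degree $\lceil 3n/5\rceil$ in both graphs guarantees connectivity.

It is known that individual components can be complicated. Jeong \cite{J} constructed components of diameter $e^{\Omega(n)}$, and Yang and Zhang \cite{YZ} proved that it is $\PS$-complete to decide whether two given arrangements lie in the same component; see also \cite{Al} for a related result with repeated labels. Hardness of this kind does not settle the complexity of connectivity. To prove it, one only has to control the arrangements reachable from one starting point, whereas connectivity is a statement about all $n!$ of them. To our knowledge, the complexity of the connectivity problem has remained open. We determine it in Section~\ref{sec:hard}.

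\begin{theorem}\label{thm:hard}
Deciding whether $\FS(X,Y)$ is connected is $\PS$-complete. For every fixed $\eps>0$, this remains true for $n$-vertex graphs with $\delta(X),\delta(Y)\geq n/2-n^{\eps}$.
\end{theorem}

\noindent
In particular, unless $\NP=\PS$, neither connectivity nor its failure has certificates that can be checked in polynomial time. Thus no criterion in the style of Wilson's theorem can cover all pairs of graphs.

Our second result shows that such a criterion does exist once the minimum degrees pass $n/2$. To state it, we need an invariant of arrangements.

\begin{definition}
A \emph{partition} of $(X,Y)$ is a family of \emph{cells} $(A_i,B_i)$ such that the sets $A_i$ partition $V(X)$, the sets $B_i$ partition $V(Y)$, and $|A_i|=|B_i|\geq1$. An arrangement $\sigma$ \emph{respects} the partition if $\sigma(A_i)=B_i$ for all $i$. Two distinct cells $(A_i,B_i)$ and $(A_j,B_j)$ are \emph{linked} if $X$ has an edge between $A_i$ and $A_j$ and $Y$ has an edge between $B_i$ and $B_j$. A partition is \emph{closed} if no two of its cells are linked.

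For an arrangement $\sigma$, start with the $n$ cells $(\{z\},\{\sigma(z)\})$ and merge linked cells for as long as possible. We denote the resulting closed partition by $\cP(\sigma)$.
\end{definition}

\noindent
We will see that $\cP(\sigma)$ does not depend on the order of the merges, and that it is constant on each component of $\FS(X,Y)$. In Section~\ref{sec:dense} we prove that for dense graphs there is no other invariant.

\begin{theorem}\label{thm:dense}
For every $\eps>0$ there are $n_0$ and $C$ with the following property. Let $X$ and $Y$ be graphs on $n\geq n_0$ vertices with
\begin{equation}\label{eqn:degree}
\delta(X)+\delta(Y)\geq(1+\eps)n .
\end{equation}
Then two arrangements $\sigma,\tau$ lie in the same component of $\FS(X,Y)$ if and only if $\cP(\sigma)=\cP(\tau)$. In that case, their distance is at most $Cn$.
\end{theorem}

\begin{corollary}\label{cor:dense}
Fix $\eps>0$ and consider pairs $X,Y$ satisfying \eqref{eqn:degree}. For large $n$, the graph $\FS(X,Y)$ is connected if and only if $(X,Y)$ has no closed partition with at least two cells. Deciding connectivity is in $\coNP$, and deciding whether two arrangements lie in the same component is in $\mathsf{P}$.
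\end{corollary}

\noindent
Theorem~\ref{thm:dense} also bears on the diameter question of Defant and Kravitz \cite{DK}. Akella and Li \cite{AL} proved polynomial bounds under minimum degree conditions, and Mawhinney \cite{Ma} recently showed that all components have diameter $O(n^2)$ if
\[2\min\{\delta(X),\delta(Y)\}+3\max\{\delta(X),\delta(Y)\}\geq 3n .\]
When $X$ and $Y$ are connected, he obtains connectivity and diameter $O(n^2/\min\{\delta(X),\delta(Y)\})$. For equal minimum degrees, this condition reads $\delta\geq 3n/5$. It implies \eqref{eqn:degree} whenever both minimum degrees are linear in $n$, although it also covers sublinear degrees, which we do not. Theorem~\ref{thm:dense} gives linear diameter already at $(1/2+\eps)n$, while at $(1/2-\eps)n$ the diameter can be exponential (Remark~\ref{rmk:padding}).

\medskip
Our starting point is the paper of Milojevi\'c \cite{M}, from which we take two ideas. The first, which goes back to \cite{ADK}, is that an arrangement is frozen exactly when it is a packing of $X$ and $Y$. The second is to regard people who play the same role as a single label with a large multiplicity. For Theorem~\ref{thm:hard}, we design graphs in which the packings across one cut are precisely the configurations of a machine. Labels of large multiplicity then bring all remaining arrangements into a single component. For Theorem~\ref{thm:dense}, we locate small blow-ups inside dense graphs and use them as repeated labels to carry people across $X$. Both proofs also rely on exchangeable pairs in the sense of \cite{ADK,B}.

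Section~\ref{sec:prelim} collects the tools we need. Sections~\ref{sec:hard} and~\ref{sec:dense} are independent of each other, and Section~\ref{sec:further} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\noindent
A \emph{seat} is a pair $(z,y)$ consisting of a position and a person. A \emph{placement} is a set of seats with distinct positions and distinct people, so an arrangement is a placement of size $n$. A set $R$ of positions is \emph{connected} if $X[R]$ is. We write $e_G(U,U')$ for the number of edges of a graph $G$ between disjoint sets $U$ and $U'$.

\subsection{Connectivity of $\FS(X,Y)$}
Inverting arrangements gives an isomorphism $\FS(X,Y)\cong\FS(Y,X)$, and $\FS(X,K_n)$ is connected whenever $X$ is connected \cite{DK}. Hence people standing on a clique of $X$ can be permuted arbitrarily, provided that they induce a connected subgraph of $Y$. We also need the following part of Wilson's theorem, which we apply only to a graph on five vertices.

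\begin{theorem}[\cite{W}]\label{thm:wilson}
If $G$ is a biconnected graph on $k\neq7$ vertices which is neither bipartite nor a cycle, then $\FS(K_{1,k-1},G)$ is connected.
\end{theorem}

\subsection{Obstructions to connectivity}
The disconnected dense examples of \cite{ADK,B} come from closed partitions. The next statement holds without any assumption on degrees.

\begin{proposition}\label{prop:invariant}
The partition $\cP(\sigma)$ is the finest closed partition respected by $\sigma$. If $\sigma$ and $\tau$ lie in the same component of $\FS(X,Y)$, then $\cP(\sigma)=\cP(\tau)$.
\end{proposition}
\begin{proof}
Let $\mathcal Q$ be a closed partition respected by $\sigma$. The initial partition refines $\mathcal Q$. If a refinement of $\mathcal Q$ has two linked cells, they lie in the same cell of $\mathcal Q$, so merging them gives another refinement. This proves the first statement. A swap from $\sigma$ takes place inside one cell of $\cP(\sigma)$, since otherwise it would link two cells. Thus every neighbor $\tau$ of $\sigma$ respects $\cP(\sigma)$, and $\cP(\tau)$ refines $\cP(\sigma)$. By symmetry, the two are equal.
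\end{proof}

\subsection{Labels with multiplicities}
Following \cite{M}, suppose each vertex $y$ of a graph $Y$ has a multiplicity $c_y$, where $\sum_y c_y=|V(X)|$. The graph $\FSm(X,Y)$ is defined like $\FS(X,Y)$, except that the label $y$ is used $c_y$ times. The \emph{lift} $Y'$ is obtained by blowing each vertex $y$ up into a clique of size $c_y$. It is shown in \cite[Section 2.3]{M} that $\FSm(X,Y)$ is a quotient of $\FS(X,Y')$, and is therefore connected whenever $\FS(X,Y')$ is. We use this in the following form.

\begin{lemma}[Refilling]\label{lem:refill}
Let $D,D'$ be disjoint sets of people such that every member of $D$ is a friend of every member of $D'$. Let $R$ be a connected set of positions occupied by members of $D\cup D'$, and let $S$ be a set of positions outside $R$, each with a neighbor in $R$. Suppose that at least $|R|$ members of $D'$ stand on $R\cup S$. Then at most $4^{|R|}$ swaps, involving only members of $D\cup D'$ standing on $R\cup S$, suffice to fill $R$ with members of $D'$.
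\end{lemma}
\begin{proof}
Choose a set $S'\subseteq S$ occupied by members of $D'$, whose size is the number of members of $D$ on $R$. Then $R\cup S'$ is connected and has at most $2|R|$ elements. Regard $D$ and $D'$ as the two labels of $K_2$. Every lift of $K_2$ is complete, so $\FSm(X[R\cup S'],K_2)$ is connected. This graph has at most $4^{|R|}$ vertices, and each of its edges is realized by a swap.
\end{proof}

\section{Hardness of connectivity}\label{sec:hard}

\subsection{General proof strategy}
Given a pair $(X_0,Y_0)$ in which certain arrangements are declared \emph{legal}, we call a component of $\FS(X_0,Y_0)$ a \emph{trap} if all its arrangements are legal. We specify legality in one of two ways. In an \emph{instance with forbidden pairs}, we are given some placements of size two, and an arrangement is legal if it contains none of them. In an \emph{instance with lists}, each position $z$ has a nonempty list $L_z$ of people, and $\sigma$ is legal if $\sigma(z)\in L_z$ for all $z$.

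In Subsection~\ref{subsec:machine} we show that it is $\PS$-hard to decide whether an instance with forbidden pairs has no trap. In Subsection~\ref{subsec:lists} we replace forbidden pairs by lists. In Subsections~\ref{subsec:rooms} and~\ref{subsec:mixing} we remove the lists, by building dense graphs $X,Y$ for which traps are the only obstruction to connectivity. The source of hardness is the following result of Gopalan, Kolaitis, Maneva and Papadimitriou.

\begin{theorem}[\cite{GKMP}]\label{thm:gkmp}
Given a satisfiable $3$-CNF formula, it is $\PS$-hard to decide whether its satisfying assignments induce a connected subgraph of the hypercube.
\end{theorem}

\subsection{Construction of the machine}\label{subsec:machine}
A \emph{flip system} consists of a set of bits and a list of rules. Each rule has a \emph{target} bit and a \emph{condition}, which prescribes the values of some of the other bits. In a state satisfying the condition, the rule allows us to flip the target. Such moves are reversible, so they define a graph on the states. The witnesses in the next proof are in the spirit of the constraint logic of Hearn and Demaine \cite{HD}.

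\begin{lemma}\label{lem:flip}
Given a flip system and a bit $\alpha$ which occurs in no condition, it is $\PS$-hard to decide whether every state is connected to a state with $\alpha=1$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a formula as in Theorem~\ref{thm:gkmp}, with distinct variables in each clause, and set
\[\psi(x,x',e)=\varphi(x)\wedge\varphi(x')\wedge\bigwedge_j\big((\neg e\vee\neg x_j\vee x'_j)\wedge(\neg e\vee x_j\vee\neg x'_j)\big).\]
A solution with $e=1$ has $x=x'$. Hence the solutions of $\varphi$ are connected if and only if every solution of $\psi$ is connected to one with $e=1$.

Our bits are the variables of $\psi$, a \emph{witness} $w_{C,l}$ for each clause $C$ of $\psi$ and each literal $l$ of $C$, and the bit $\alpha$. The rules are as follows.
\begin{enumerate}[(i)]
\item A variable may be flipped if the witnesses of all its occurrences are $0$.
\item The witness $w_{C,l}$ may be flipped if $l$ is true and $w_{C,l'}=1$. There is one rule for each $l'\neq l$ in $C$.
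\item The bit $\alpha$ may be flipped if all witnesses of some clause are $0$, or if some $w_{C,l}$ is $1$ while $l$ is false, or if $e=1$. Each alternative is a separate rule.
\end{enumerate}
Call a state \emph{valid} if every clause has a witness equal to $1$, and every such witness belongs to a true literal. In an invalid state we may flip $\alpha$ at once. In a valid state the variables satisfy $\psi$, all rules preserve validity, and $\alpha$ may be flipped only if $e=1$.

Valid states with the same variables and the same value of $\alpha$ are connected by (ii), since we can switch on the witnesses of all true literals. If two solutions of $\psi$ differ in one variable, then each clause has a literal on another variable which is true in both. Using these literals as witnesses, we pass from one solution to the other by (i). Thus every state is connected to one with $\alpha=1$ if and only if every solution of $\psi$ is connected to one with $e=1$.
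\end{proof}

\begin{proposition}\label{prop:pairs}
It is $\PS$-hard to decide whether an instance with forbidden pairs has no trap.
\end{proposition}
\begin{proof}
Take a flip system as in Lemma~\ref{lem:flip}. For each bit $j$, create two adjacent positions $p_j,\bar p_j$ and two people $0_j,1_j$. Create one more position $p_*$ and one more person $\kappa$.

Consider a rule $r$ with target $i$, whose condition says that the bits $j_2,\dots,j_\ell$ have values $b_2,\dots,b_\ell$. Put $j_1=*$, $c_1=\kappa$ and $c_h=(b_h)_{j_h}$ for $2\le h\le\ell$. We create positions $q_0,\dots,q_\ell$ and people $\mu,\rho_1,\dots,\rho_\ell$, all private to $r$, and we call $\mu=\mu_r$ the \emph{messenger} of $r$. To $X_0$ we add the path
\[q_0,\ p_{j_1},\ q_1,\ p_{j_2},\ q_2,\ \dots,\ p_{j_\ell},\ q_\ell,\]
called the \emph{track} of $r$, and the edges $q_\ell p_i$ and $q_\ell\bar p_i$. In $Y_0$ we join $\mu$ to all $\rho_h$, to all $c_h$, and to $0_i$ and $1_i$. There are no other friendships.

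For a state $x$, let $\sigma_x$ put $\kappa$ on $p_*$, put $(x_j)_j$ on $p_j$ and $(1-x_j)_j$ on $\bar p_j$, and, for every rule, put $\mu$ on $q_0$ and $\rho_h$ on $q_h$. Let $\cL$ be the union of the components containing the arrangements $\sigma_x$. We now describe $\cL$.

Every swap involves a messenger, and the only neighbor of $q_0$ is $p_*$. Once a messenger $\mu_r$ has left $q_0$, the position $p_*$ holds $\mu_r$ or $\rho_1$. All other messengers are then unable to move until $\mu_r$ returns. Meanwhile, $\mu_r$ slides along its track, and it can enter $p_{j_h}$ from $q_{h-1}$ exactly when $c_h$ stands there. It cannot leave the track at $p_{j_h}$, because the private positions of other rules hold strangers of $\mu_r$, and so does $\bar p_{j_h}$ for $h\geq2$. So $\mu_r$ reaches $q_\ell$ exactly when $x$ satisfies the condition of $r$. It can then move on the triangle $q_\ell,p_i,\bar p_i$, which it can leave only by going back along its track. These moves produce all six arrangements of $\mu_r,0_i,1_i$ on the triangle. We obtain the following facts.
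\begin{enumerate}[(a)]
\item The arrangements $\sigma_x$ and $\sigma_{x'}$ lie in the same component if and only if $x$ and $x'$ are connected in the flip system.
\item Fix a position $z\neq q_0$ which $\mu_r$ can occupy. Among the arrangements of $\cL$ with $\mu_r$ on $z$, the only freedom concerns the bits $j$ which $\mu_r$ has not yet checked, including the target. For each of them, $0_j$ and $1_j$ occupy a fixed pair of positions in either order, independently for different $j$.
\item If a seat occurs in $\cL$ but in no $\sigma_x$, then it involves a private position or person of some rule $r$, and it occurs in $\cL$ only when $\mu_r$ is away from $q_0$.
\end{enumerate}

We forbid every placement $\{(z,\mu_r),(z',y)\}$ which is contained in no arrangement of $\cL$. By the description above, these placements can be listed in polynomial time. An arrangement avoiding them belongs to $\cL$. This follows from (b) if some messenger is away from its position $q_0$. Otherwise, (c) shows that each of its seats occurs in some $\sigma_x$, so the arrangement is itself of this form.

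We also forbid every placement of size two containing $(p_\alpha,1_\alpha)$. The legal arrangements are now the members of $\cL$ without this seat. If every state is connected to one with $\alpha=1$, there is no trap by (a). Otherwise, some state $x$ is connected to no state in which $\alpha=1$, and hence to none in which $\alpha$ can be flipped. Then $1_\alpha$ stays on $\bar p_\alpha$ throughout the component of $\sigma_x$, which is therefore a trap.
\end{proof}

\subsection{From forbidden pairs to lists}\label{subsec:lists}

\begin{proposition}\label{prop:lists}
It is $\PS$-hard to decide whether an instance with lists has no trap.
\end{proposition}
\begin{proof}
Start with an instance with forbidden pairs. For each forbidden pair and each of its two seats $(p,y)$, we add a \emph{probe}. It has new positions $h_1,h_2,h_3$ and new people $d_1,d_2,d_3$. We add the edges $ph_1,h_1h_2,h_1h_3$ and the friendships $d_1y,d_2y,d_2d_3$, and we set
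\[L_{h_1}=\{d_1,y,d_2,d_3\},\qquad L_{h_2}=\{d_2,y\},\qquad L_{h_3}=\{d_3,d_2\}.\]
The list of an old position $p$ consists of all old people, together with the person $d_1$ of each probe at $p$. Finally, for the two probes of one forbidden pair, we join their positions $h_3$ by an edge and make their people $d_2$ friends.

In a legal arrangement, $d_2$ and $d_3$ stand inside their probe, and $d_1$ stands on $h_1$ or on $p$. Hence each probe is in one of four stages:
\[\begin{array}{c|cccc}
\text{stage}&p&h_1&h_2&h_3\\\hline
0&\text{not }d_1&d_1&d_2&d_3\\
1&d_1&y&d_2&d_3\\
2&d_1&d_2&y&d_3\\
3&d_1&d_3&y&d_2
\end{array}\]
Returning all probes to stage $0$ produces an arrangement of the old instance, which we call the \emph{projection}.

A swap from a legal arrangement is of one of three kinds. It may exchange two old people on old positions, and so perform the same swap on the projection. It may move a probe between consecutive stages, which leaves the projection unchanged; the step from $0$ to $1$ is available exactly when $y$ stands on $p$. Both of these kinds preserve legality. Lastly, it may use the edge between the two probes of a forbidden pair. This is possible exactly when both probes are at stage $3$, in which case the projection contains the pair, and the result is illegal.

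If the old instance has a trap, then the legal arrangements projecting into it are closed under swaps, so the new instance has a trap. Suppose that the old instance has none. From any legal arrangement we can return all probes to stage $0$ and move to an arrangement containing a forbidden pair. We then advance the two corresponding probes and make a swap of the third kind. So the new instance has no trap either.
\end{proof}

\subsection{Construction of $X$ and $Y$}\label{subsec:rooms}
Fix an instance $(X_0,Y_0)$ with positions $z_1,\dots,z_m$ and lists $L_1,\dots,L_m$. Set $M=m+1$, and let $N\geq20M^2$. The graph $X$ consists of two \emph{rooms} $A$ and $B$, each with $N$ positions.
\begin{itemize}
\item The room $A$ is a clique, with distinguished positions $u_1,\dots,u_M$.
\item The room $B$ contains $z_1,\dots,z_m$ and further distinguished positions $v_1,\dots,v_{M^2}$. The positions $z_i$ induce $X_0$, and all other pairs in $B$ are adjacent.
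\item The edges between the rooms, called \emph{doors}, are $u_iv_j$ for $j\leq iM$, and $u_iz_i$ for $i\leq m$.
\end{itemize}
The graph $Y$ consists of two \emph{teams} $P$ and $Q$, each with $N$ people.
\begin{itemize}
\item The team $P$ contains \emph{wardens} $w_1,\dots,w_M$. The team $Q$ contains $V(Y_0)$ and \emph{dummies} $f_1,\dots,f_{M^2}$. All other people are \emph{ordinary}.
\item The only friendships within a team are the edges of $Y_0$.
\item Members of different teams are friends, except that $w_i$ is a stranger to $f_j$ for $j\leq iM$ and, if $i\leq m$, to the people in $L_i$.
\end{itemize}
At most $2M^2$ people are not ordinary, and an ordinary person is a friend of the entire other team. With $n=2N$, we have
\begin{equation}\label{eqn:mindeg}
\delta(X),\delta(Y)\geq n/2-2M^2 .
\end{equation}

An arrangement is \emph{pure} if each room holds a single team. A pure arrangement is \emph{locked} if no swap across a door is available. In other words, a locked arrangement packs the doors with the friendships between the teams.

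\begin{lemma}\label{lem:locked}
In a locked arrangement, $w_i$ stands on $u_i$ for all $i$, the dummies occupy the positions $v_j$, and $z_1,\dots,z_m$ carry a legal arrangement of $(X_0,Y_0)$. Every legal arrangement extends to a locked one. The swaps available in a locked arrangement are those of $\FS(X_0,Y_0)$, and such a swap gives a locked arrangement exactly when it preserves legality.
\end{lemma}
\begin{proof}
Consider a locked arrangement. The person on $u_i$ has at least $iM$ strangers in the other team. Members of $Q$ have at most $M<M^2$ such strangers, so $u_M$ holds a member of $P$, and hence $P$ occupies $A$. An ordinary person has no such strangers, and $w_j$ has fewer than $(j+1)M$. Thus $u_i$ holds some $w_j$ with $j\geq i$, which forces $j=i$ for all $i$.

The doors at $u_M$ now force the $M^2$ dummies onto the positions $v_j$. The person on $z_i$ is a stranger to $w_i$ and is not a dummy, so belongs to $L_i$. Conversely, a legal arrangement is extended to a locked one by putting $w_i$ on $u_i$ and $f_j$ on $v_j$ and completing it to a pure arrangement. The last sentence holds because the only friendships within a team are those of $Y_0$, and a swap among the $z_i$ affects only the doors $u_iz_i$.
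\end{proof}

\subsection{Connecting the remaining arrangements}\label{subsec:mixing}
Call a room \emph{mixed} if it contains ordinary members of both teams, and call an arrangement mixed if both rooms are.

\begin{lemma}\label{lem:room}
The occupants of a mixed room can be permuted arbitrarily by swaps inside the room.
\end{lemma}
\begin{proof}
A set of people containing ordinary members of both teams induces a connected subgraph of $Y$. This settles the case of the clique $A$. For the room $B$, let $B_0=B\setminus\{z_1,\dots,z_m\}$, and note that each $B_0\cup\{z_i\}$ is a clique.

The set $B_0$ holds at least two ordinary members of some team. If it holds no ordinary member of the other team, we swap one in from some $z_i$. So $B_0$ holds ordinary people $g\in P$ and $h\in Q$. Working in the cliques $B_0\cup\{z_i\}$, we can now reach every arrangement of the room with $g$ and $h$ on $B_0$. Any other arrangement of the same occupants leads to a similar pair $g',h'$. Both arrangements are therefore connected to one with $g,h,g',h'$ all on $B_0$.
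\end{proof}

\begin{lemma}\label{lem:mixed}
All arrangements which are not pure lie in one component of $\FS(X,Y)$.
\end{lemma}
\begin{proof}
We first show that any such arrangement leads to a mixed one. Let $R$ be a room containing at least $N/2$ members of $P$, and let $R'$ be the other room. Then $R$ holds at least $N/3$ ordinary members of $P$, and $R'$ holds at least $N/3$ ordinary members of $Q$. Many of them stand on positions adjacent to the rest of their room. Hence any member of $Q$ in $R$ can be swapped with an ordinary member of $P$ in $R$. Likewise, any member of $P$ in $R'$ can be swapped with an ordinary member of $Q$ in $R'$. We call these swaps \emph{replacements}. They remain available after the at most three swaps across doors that we make below.

\medskip\noindent
\textbf{Case 1:} Some door $uv$, with $u\in R$, has no warden on $u$. After replacements, $u$ holds an ordinary member of $P$ and $v$ holds a member of $Q$. We swap them, which makes $R'$ mixed. By Lemma~\ref{lem:room} we bring an ordinary member of $Q$ to $v$, and by a replacement we bring an ordinary member of $P$ to $u$. One more swap across $uv$ makes both rooms mixed.

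\medskip\noindent
\textbf{Case 2:} Every end of a door in $R$ holds a warden. The room $B$ has more than $M$ such ends, so $R=A$ and the wardens fill $u_1,\dots,u_M$. As the arrangement is not pure, $B$ contains a member of $P$, who must be ordinary. Thus $B$ is mixed, and we can bring an ordinary member of $Q$ to $v_1$. After a swap across $u_1v_1$, we are in Case 1.

\medskip
It remains to connect the mixed arrangements. By Lemma~\ref{lem:room}, only the set of people in $A$ matters, and we may use a door to exchange any two friends from different rooms. Let $\nu$ be the number of ordinary members of $P$ in $A$. Exchanging ordinary members of opposite teams, we can move $\nu$ one step at a time to $\lfloor N/2\rfloor$ while keeping both rooms mixed. Each room then holds at least $N/3$ ordinary members of each team.

At this point, any person $y$ in $A$ can be exchanged with any person $y'$ in $B$. If they are in the same team, take an ordinary member $h$ of the other team in $B$, and exchange $y$ with $h$ and then $h$ with $y'$. If they are in different teams, take an ordinary teammate $g\neq y$ of $y$ in $A$ and an ordinary teammate $h\neq y'$ of $y'$ in $B$. Exchange $y$ with $h$, then $g$ with $y'$, and then $h$ with $g$. Finally, any two sets of occupants of $A$ with $\nu=\lfloor N/2\rfloor$ are joined by a sequence of exchanges preserving $\nu$.
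\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Reachability between two arrangements can be decided in polynomial space by Savitch's theorem \cite{S}. Running over all pairs shows that connectivity is in $\PS$.

For hardness, take an instance with lists and construct $X,Y$ as above. If the instance has a trap, then Lemma~\ref{lem:locked} gives a component of $\FS(X,Y)$ consisting of locked arrangements, so $\FS(X,Y)$ is disconnected. If it has no trap, then every locked arrangement leads to a pure arrangement which is not locked. Any such arrangement has a neighbor which is not pure, so $\FS(X,Y)$ is connected by Lemma~\ref{lem:mixed}. We conclude by Proposition~\ref{prop:lists}. By \eqref{eqn:mindeg}, the degree condition holds for a suitable $N$ which is polynomial in $m$.
\end{proof}

\begin{remark}\label{rmk:padding}
Let $X_0,Y_0$ be any graphs on $m$ vertices and let $N\geq m$. Build the rooms with no doors, and make all members of different teams friends. Then $\delta(X),\delta(Y)\geq n/2-m$, and every component of $\FS(X_0,Y_0)$ is isomorphic to a component of $\FS(X,Y)$. Applying this to the examples of Jeong \cite{J}, we obtain components of diameter $e^{\Omega(\eps n)}$ with minimum degrees at least $(1/2-\eps)n$. So the coefficient $1$ in \eqref{eqn:degree} cannot be lowered in Theorem~\ref{thm:dense}.
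\end{remark}

\section{Components of dense friends-and-strangers graphs}\label{sec:dense}

\subsection{General proof strategy}
Throughout this section, $0<\eps<1$ is fixed, $n$ is large, and $X,Y$ satisfy \eqref{eqn:degree}. All implicit constants depend only on $\eps$. We fix an arrangement $\sigma$ and use it to identify people with positions, so that $\sigma$ is the identity. A cell $(A,A)$ will be denoted simply by $A$. Let $H$ be the graph of common edges of $X$ and $Y$. By \eqref{eqn:degree}, we have $\delta(H)\geq\eps n$.

\begin{definition}
A partition is \emph{$(t,\lambda)$-flexible} if every placement of at most $t$ seats, each having its position and person in the same cell, is contained in an arrangement at distance at most $\lambda$ from $\sigma$.
\end{definition}

\noindent
In Subsection~\ref{subsec:thick} we split $H$ into boundedly many well-connected parts. In Subsections~\ref{subsec:base} and~\ref{subsec:merge} we show that this partition is flexible, and that flexibility survives the merging of linked cells. It follows that $\cP(\sigma)$ is flexible. In Subsection~\ref{subsec:final} we find a placement of logarithmic size which, once realized, lets us sort everybody else.

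\subsection{Thick graphs}\label{subsec:thick}
A graph $G$ with at most $n$ vertices is \emph{$\beta$-thick} if it has at least $\beta n$ vertices and
\[e_G(U,V(G)\setminus U)\geq\beta n\min\{|U|,|V(G)\setminus U|\}\qquad\text{for all }U\subseteq V(G).\]
Such a graph has minimum degree at least $\beta n$, and it stays connected after fewer than $\beta n$ vertices are deleted. Decompositions into pieces of this kind are standard in the study of dense graphs, see for example \cite{KLOS}. We prove the version we need. Set $\eta=\eps^4/100$.

\begin{lemma}\label{lem:parts}
The vertex set has a partition into parts $V_1,\dots,V_k$, with $k\leq2/\eps$, such that every $H[V_i]$ is $\eta$-thick. Moreover, there is $\beta=\beta(\eps)>0$ such that, for every nonempty union $A$ of parts, at least one of $X[A]$ and $Y[A]$ is $\beta$-thick.
\end{lemma}
\begin{proof}
Consider partitions into $k$ parts of size at least $\eps n/2$, with at most $k\eta n^2$ edges of $H$ between different parts. One exists for $k=1$, and always $k\leq2/\eps$. Choose one with $k$ maximal and, subject to this, with the fewest edges between parts.

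Suppose that $|U|\geq\eps^2n/4$ and that at most $(k+1)\eta n^2$ edges of $H$ leave $U$. Since $k+1\leq3/\eps$, some vertex of $U$ has at most $\eps n/4$ neighbors outside $U$, and so $|U|\geq3\eps n/4$. This applies to each part. Moving one vertex to another part therefore preserves the size constraints. By minimality, every vertex has at least $\eps n/k\geq\eps^2n/2$ neighbors in its own part.

Let $U\subseteq V_i$ with $|U|\leq|V_i|/2$. If $|U|<\eps^2n/4$, then $e_H(U,V_i\setminus U)\geq\eps^2n|U|/4$. Otherwise, $e_H(U,V_i\setminus U)>\eta n^2$. Indeed, if this failed, the previous paragraph would apply to $U$ and $V_i\setminus U$, and splitting $V_i$ would contradict the maximality of $k$. Hence $H[V_i]$ is $\eta$-thick.

Next, let $i\neq j$ with $|V_i|\leq|V_j|$, and put $E=e_X(V_i,V_j)+e_Y(V_i,V_j)$. Summing the degrees of the vertices of $V_i$ in $X$ and in $Y$ gives
\[(1+\eps)n|V_i|\leq2|V_i|^2+E+|V_i|(n-|V_i|-|V_j|)+k\eta n^2\leq n|V_i|+E+k\eta n^2 .\]
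Thus $E\geq2\eta n^2$, and any two parts are joined by at least $\eta n^2$ edges in $X$ or in $Y$. Every $2$-coloring of the edges of a complete graph has a connected spanning color class. So, in one of $X$ and $Y$, the parts contained in $A$ can be ordered so that each part after the first sends $\eta n^2$ edges to an earlier one.

It now suffices to check that two disjoint $\gamma$-thick graphs joined by $\gamma n^2$ edges form a $\gamma^2/2$-thick graph. Take a cut of the union whose smaller side has $m$ vertices, and let $a,a'$ be the sizes of the smaller sides of the cuts it induces on the two graphs. If $a+a'\geq\gamma m/2$, the cut has at least $\gamma^2nm/2$ edges. Otherwise the two larger sides lie on opposite sides of the cut, which then has at least $\gamma n^2-(a+a')n\geq\gamma nm$ edges.
\end{proof}

\noindent
We will use the following form of the K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST}. Among any $m=\lceil s/\gamma\rceil$ subsets of a finite set, each of density at least $\gamma$, some $s$ have an intersection of density at least $1/\binom ms$. Indeed, an element lies on average in at least $s$ of the subsets, and so by convexity it lies on average in at least one $s$-fold intersection.

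An \emph{$s$-chain} in a graph is a sequence of at least two pairwise disjoint sets of size $s$, called \emph{layers}, in which consecutive layers are completely joined.

\begin{lemma}\label{lem:chain}
For every $\beta>0$ there is $L$ such that the following holds for each $s$ and all large $n$. Let $G$ be $\beta$-thick, let $U_1,\dots,U_4\subseteq V(G)$ have size at least $\beta n$, and let $|F|\leq n^{2/3}$. Then $G-F$ contains an $s$-chain with at most $L$ layers whose first layer is in $U_1$, whose last layer is in $U_4$, and which has a layer in $U_2$ and a layer in $U_3$.
\end{lemma}
\begin{proof}
Put $\gamma=\beta^2/4$. Given a set $U$ of size at least $\beta n$, let $W_1=U$, and obtain $W_{j+1}$ from $W_j$ by adding all vertices with at least $\gamma n$ neighbors in $W_j$. If at least $\beta n/2$ vertices lie outside $W_j$, then at least $2\gamma n^2$ edges leave $W_j$, and at least $\gamma n$ vertices are added. Otherwise $W_{j+1}=V(G)$, by the minimum degree. So $W_J=V(G)$ for $J=\lceil1/\gamma\rceil+2$. The \emph{level} of a vertex with respect to $U$ is the least $j$ for which it lies in $W_j$.

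We build the chain one layer at a time, with destinations $U=U_2,U_3,U_4$ in turn. We maintain a set of $\Omega_{\beta,s}(n)$ candidates for the next layer, which is initially $U_1$. At each step, we discard $F$ and the earlier layers, and we keep only the candidates of the most common level $j$.

If $j>1$, the fact above gives $s$ candidates with $\Omega_{\beta,s}(n)$ common neighbors of level less than $j$. If $j=1$, it gives $s$ candidates, all in $U$, with $\Omega_{\beta,s}(n)$ common neighbors in $G$, and we then pass to the next destination. In both cases, the $s$ candidates form the next layer and these common neighbors are the new candidates. The process ends after at most $L=3J$ layers.
\end{proof}

\subsection{Showing that the initial partition is flexible}\label{subsec:base}

\begin{lemma}\label{lem:base}
The partition $V_1,\dots,V_k$ is $(\sqrt n,O(\sqrt n))$-flexible.
\end{lemma}
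\begin{proof}
We realize the required seats one at a time, using $O(1)$ swaps inside a single part for each. Let $F$ consist of all vertices appearing in the required seats, whether as positions or as people, and all vertices used so far. Then $|F|=O(\sqrt n)$, and every position outside $F$ still holds its original occupant.

Let $(v,y)$ be the next seat, and let $V_a$ be its part. Suppose that $y$ stands on $u\neq v$ and that $w$ stands on $v$. Then $u,v,y,w\in V_a\cap F$, and neither $u$ nor $v$ belongs to a seat realized earlier. Take $L$ from Lemma~\ref{lem:chain} for $\eta$-thick graphs, and let $s=L+1$. Choose an $s$-chain $D_1,\dots,D_\ell$ in $H[V_a]-F$ which has a layer in the $H$-neighborhood of each of $u,v,y,w$. Each $D_j$ is both a set of positions and the set of people standing on them.

Pick $x_j\in D_j$ and set $R=\{x_1,\dots,x_\ell\}$. This is a path in $X$. The positions $u$ and $v$, and all positions in the layers, have a neighbor in $R$.

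Suppose that $\{x_1,\dots,x_j\}$ is filled with people from $D_j$, as is initially the case for $j=1$. The people of $D_{j+1}$ still stand on their own positions, which are adjacent to $x_j$. By Lemma~\ref{lem:refill}, we can use these positions to fill $\{x_1,\dots,x_{j+1}\}$ with people from $D_{j+1}$. Continuing in this way, we fill $R$ with people from $D_\ell$. All people from the layers now stand on $R$ or next to it. Repeated refilling along the chain therefore lets us fill $R$ from any layer we wish.

Fill $R$ from a layer of friends of $w$. Applying Lemma~\ref{lem:refill} with $D=\{w\}$, fill $R\cup\{v\}$ from the same layer. Since $s\geq|R|+1$, we can go on refilling $R\cup\{v\}$ along the chain until it is occupied by friends of $y$. Now $y$ walks from $u$ through $R$ to $v$. Only $u$, $v$ and the positions of the layers have been disturbed.
\end{proof}

\subsection{Merging linked cells}\label{subsec:merge}
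Two linked cells may be joined by just one edge of $X$ or of $Y$. Lemma~\ref{lem:parts} ensures that only one of the two graphs can have such a bottleneck, and we use the other graph to get past it. The language of blanks and pebbles below is borrowed from \cite{KMS}.

\begin{lemma}\label{lem:merge}
There is $C=C(\eps)$ with the following property. Let $\cP$ be obtained from $V_1,\dots,V_k$ by merging linked cells, and suppose that $\cP$ is $(t,\lambda)$-flexible, where $C\leq t\leq\sqrt n$. If $\cP'$ is obtained from $\cP$ by merging two linked cells, then $\cP'$ is $(t/C,\lambda+Ct)$-flexible.
\end{lemma}
\begin{proof}
Let $A=A_1\cup A_2$ be the new cell. Our definitions are symmetric in $X$ and $Y$, so by Lemma~\ref{lem:parts} we may assume that $Y[A]$ is $\beta$-thick, with $\beta\le\eta$. The graph $X[A]$ is connected, because it was assembled from connected parts along edges of $X$. It has minimum degree at least $\eta n$, and hence diameter at most $d=\lceil3/\eta\rceil$. Put $s=2d+1$.

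Fix a placement of at most $t/C$ seats lying in the cells of $\cP'$, and let $(v_1,y_1),\dots,(v_m,y_m)$ be its seats in $A$. We will describe a placement of $O(m)$ seats in the cells $A_1$ and $A_2$, from which $O(m)$ swaps inside $A$ realize these $m$ seats. This suffices. For large $C$, the flexibility of $\cP$ lets us realize that placement together with the required seats outside $A$.

There are at least $\beta^2n^2$ edges of $Y$ between $A_1$ and $A_2$. So $\Omega(n)$ people of $A_1$ have $\Omega(n)$ friends in $A_2$, and each of them also has $\eta n$ friends in $A_1$. Apply the K\H{o}v\'ari--S\'os--Tur\'an argument to the sets $(N_Y(x)\cap A_1)\times(N_Y(x)\cap A_2)$ of these people $x$. We obtain $2s$ people, distinct from all $y_i$, with $\Omega(n)$ common friends in each of $A_1$ and $A_2$. We call these $2s$ people \emph{blanks} and split them into two sets $K_1,K_2$ of size $s$. We call their common friends in $A$ \emph{pebbles}.

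A \emph{kit} for a person $y\in A$ consists of $y$ and an $s$-chain in $Y[A]-y$ whose first layer consists of pebbles and whose last layer consists of friends of $y$. By Lemma~\ref{lem:chain}, we can find a kit of size $O(1)$ whose chain avoids any prescribed $O(\sqrt n)$ people.

\medskip\noindent
\textbf{Claim.} Let $R_0\subseteq T\subseteq A$ be sets of positions, where $R_0$ is connected and $|R_0|\leq d+1$. Let $a_1,\dots,a_g\in T\setminus R_0$. Suppose that $X[T]$ contains a path $P_i$ of length at most $d$ from $R_0$ to $a_i$ which avoids $a_1,\dots,a_{i-1}$, for each $i$. Let $S\subseteq A\setminus T$ be a set of positions, each with a neighbor in $R_0$. Suppose that $T$ is filled with pebbles, and that $S$ holds $s$ blanks and kits for people $b_1,\dots,b_g$, all pairwise disjoint. Then $O(g)$ swaps on $T\cup S$ bring each $b_i$ to $a_i$ and leave the rest of $T$ filled with pebbles.

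\medskip\noindent
To prove the claim, we deliver the people $b_i$ in order. The set $R=R_0\cup V(P_i)$ is connected, has at most $s$ elements, and is filled with pebbles. Let $D_1,\dots,D_\ell$ be the chain in the kit for $b_i$. By Lemma~\ref{lem:refill}, we fill $R$ with the blanks, then with $D_1$, and so on up to $D_\ell$. Now $b_i$ walks from $S$ to $a_i$. The set $R\setminus\{a_i\}$ is connected and is filled with members of $D_\ell$. We refill it with $D_{\ell-1},\dots,D_1$ in turn, after which it holds pebbles. The blanks are on $S$ again, and the later kits have not been touched. This proves the claim.

\medskip
We apply the claim twice. Choose a position $r\in A_1\setminus\{v_1,\dots,v_m\}$, a position $r'\in A_2$, and a shortest path $R_1$ from $r$ to $r'$ in $X[A]$. Let $T_2$ be the union of shortest paths in $X[A]$ from $r$ to the positions $v_i$. Order the $v_i$ by non-increasing distance from $r$, so that each of these paths avoids the earlier $v_j$.

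Let $Z_2$ be a disjoint union of $K_2$ and kits for $y_1,\dots,y_m$, avoiding $K_1$. Choose a set $S_2\subseteq A\setminus(T_2\cup R_1)$ of $|Z_2|$ neighbors of $r$, and put $T=T_2\cup R_1\cup S_2$. Let $Z_1$ be a disjoint union of $K_1$ and kits for all members of $Z_2$. All these sets have size $O(m)$.

The preparatory placement fills $T$ with pebbles from outside $Z_1$, using pebbles of $A_j$ on positions of $A_j$. It puts the people of $Z_1\cap A_1$ on neighbors of $r$ in $A_1\setminus T$, and the people of $Z_1\cap A_2$ on neighbors of $r'$ in $A_2\setminus T$. There is enough room, as $r$ and $r'$ each have $\eta n$ neighbors in their own cell.

The claim with $R_0=R_1$ and the blanks $K_1$ now brings $Z_2$ onto $S_2$, and leaves $T_2$ filled with pebbles. A second application, with $R_0=\{r\}$, with $T_2$ and $S_2$ in place of $T$ and $S$, and with the blanks $K_2$, brings each $y_i$ to $v_i$.
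\end{proof}

\begin{corollary}\label{cor:flexible}
The partition $\cP(\sigma)$ is $(\Omega(\sqrt n),O(\sqrt n))$-flexible, and each of its cells is a union of parts $V_i$.
\end{corollary}
\begin{proof}
Each $H[V_i]$ is connected, so $V_1,\dots,V_k$ can be obtained from the partition into singletons by merging linked cells. Fewer than $k$ further merges give $\cP(\sigma)$. Apply Lemmas~\ref{lem:base} and~\ref{lem:merge}.
\end{proof}

\subsection{Completing the proof}\label{subsec:final}

\begin{lemma}\label{lem:scaffold}
There is a placement $\pi$ of $O(\log n)$ seats, lying in the cells of $\cP(\sigma)$, such that any two arrangements which respect $\cP(\sigma)$ and contain $\pi$ are at distance $O(n)$.
\end{lemma}
\begin{proof}
We treat each cell $A$ separately. Let $z\in A$ be a position and $y\in A$ a person. Since $\cP(\sigma)$ is closed, no other cell contains both a neighbor of $z$ and a friend of $y$. So $z$ and $y$ have at most $n-|A|$ neighbors outside $A$ in total, and \eqref{eqn:degree} gives
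\[\delta(X[A])+\delta(Y[A])\geq|A|+\eps n .\]
By symmetry, we may assume that $\delta(Y[A])\geq(|A|+\eps n)/2$. Then any two people of $A$ have at least $\eps n$ common friends in $A$. We also have $\delta(X[A])\geq\eps n$.

Choose $m=\lceil5\eps^{-2}\log n\rceil$ seats from $A\times A$ independently and uniformly at random, and let $S$ be the set of their positions. With high probability, they form a placement with the following two properties.
\begin{enumerate}[(i)]
\item The graph $X[A\setminus S]$ is connected.
\item For every position $z\in A$ and all distinct people $y,y'\in A$, at least two of the seats put a common friend of $y$ and $y'$ on a neighbor of $z$.
\end{enumerate}
Indeed, two of the seats share a position or a person with probability $O(m^2/n)$. The parts $V_i\subseteq A$ are joined into a connected graph by fewer than $k$ edges of $X$, and with high probability $S$ misses their ends. Each $X[V_i\setminus S]$ is connected by thickness, which gives (i). For a fixed triple $z,y,y'$, a random seat is of the kind required in (ii) with probability at least $\eps^2$. So (ii) fails for this triple with probability at most $(m+1)(1-\eps^2)^{m-1}\leq n^{-4}$, and a union bound applies.

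Fix such a placement, and consider an arrangement which contains it and respects $\cP(\sigma)$. Let $z,z'\in A\setminus S$ be adjacent positions, holding people $y,y'$. By (ii), two common friends $f,f'$ of $y$ and $y'$ stand on $S\cap N_X(z)$. Again by (ii), so does a common friend $g\neq f'$ of $y$ and $f$. The positions of these five people carry a star centered at $z$. Their friendships include the $4$-cycle $y,f,y',f'$ and the triangle $y,f,g$, so Theorem~\ref{thm:wilson} applies. Hence fewer than $5!$ swaps exchange $y$ and $y'$ and return everybody else to their places.

The graph $X[A\setminus S]$ is connected and has linear minimum degree, so it has bounded diameter. Any two of its occupants can therefore be exchanged with $O(1)$ swaps, and any permutation of its occupants can be achieved with $O(n)$ swaps. We let $\pi$ be the union of the placements over the at most $k$ cells.
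\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The condition $\cP(\sigma)=\cP(\tau)$ is necessary by Proposition~\ref{prop:invariant}. Suppose that it holds, and take $\pi$ from Lemma~\ref{lem:scaffold}. Corollary~\ref{cor:flexible}, applied to $\sigma$ and then to $\tau$, shows that each of them is at distance $O(\sqrt n)$ from an arrangement containing $\pi$. These two arrangements respect $\cP(\sigma)$ by Proposition~\ref{prop:invariant}, so they are at distance $O(n)$ from each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
A closed partition with at least two cells is respected by some arrangements and not by others. By Proposition~\ref{prop:invariant}, it certifies that $\FS(X,Y)$ is disconnected. If there is no such partition, then $\cP(\sigma)$ has a single cell for every $\sigma$, and Theorem~\ref{thm:dense} gives connectivity. In polynomial time we can check that a partition is closed and compute $\cP(\sigma)$. The finitely many instances with $n<n_0$ can be solved by exhaustive search.
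\end{proof}

\section{Further research directions}\label{sec:further}

\noindent
Theorems~\ref{thm:hard} and~\ref{thm:dense} locate the change in complexity at minimum degree $(1/2+o(1))n$. Our proof of Theorem~\ref{thm:dense} needs the linear excess in \eqref{eqn:degree} to find chains, but we know of no example in which a linear excess is necessary.

\begin{question}
Is there a constant $c$ such that $\cP(\sigma)$ determines the component of $\sigma$ whenever $\delta(X)+\delta(Y)\geq n+c$?
\end{question}

\noindent
For minimum degrees between $(1/2+\eps)n$ and $3n/5$, Corollary~\ref{cor:dense} reduces connectivity to the search for a closed partition. We do not know how hard this search is.

\begin{question}
For small fixed $\eps>0$, is it $\coNP$-complete to decide the connectivity of $\FS(X,Y)$ when $\delta(X),\delta(Y)\geq(1/2+\eps)n$?
\end{question}

\noindent
Finally, the graph $X$ in our reduction contains large cliques, while the sliding puzzles that motivated the model have sparse position graphs.

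\begin{question}
Does connectivity of $\FS(X,Y)$ remain $\PS$-complete if $X$ has bounded degree, or if $X$ is a tree?
\end{question}

\end{document}
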